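\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{The number of convex polycubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polycube is convex if any two of its cells are joined inside it by a monotone path or, equivalently, if all its sections parallel to the coordinate planes are convex polyominoes. We determine the asymptotic number of convex polycubes with given width, depth and height, up to a linear error in a quadratic exponent. For a bounding cube of side $m$ this number is $\exp(6\sigma_0m^2+O(m))$, where $\sigma_0=0.32306\ldots$ is the entropy of lozenge tilings. A uniformly random convex polycube is close to one of the two regular tetrahedra inscribed in the cube. The probability that all its pairs of cells can be joined by monotone paths with at most $k$ turns is $\exp(-\Theta(m^2/k))$ for $2\le k\le cm$. Thus a typical convex polycube needs a linear number of turns, whereas a third of all large convex polyominoes need only two.
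\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex polyominoes}
A polyomino is \emph{convex} if each of its rows and columns is an interval. Its semi-perimeter is then its width plus its height. Delest and Viennot \cite{DV} proved that the generating function of convex polyominoes by semi-perimeter is algebraic, with coefficients of order $n4^n$.

Castiglione and Restivo \cite{CR} observed that any two cells of a convex polyomino are joined by a monotone path. They called the polyomino \emph{$k$-convex} if $k$ turns always suffice. The generating function is rational for $k=1$ \cite{CFRR}. Duchi, Rinaldi and Schaeffer \cite{DRS} solved the case $k=2$ of \textsf{Z}-convex polyominoes, found that asymptotically one convex polyomino in three is \textsf{Z}-convex, and asked about larger $k$. A formula for all $k\ge2$ was conjectured by Conway and Guttmann \cite{CG} and has now been proved by Prellberg \cite{Pre}.

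Much less is known in three dimensions. Plane partitions are counted by MacMahon's formula, and their limit shapes were found in \cite{CLP,CK}. Apart from these, results concern special families, such as plateau and parallelogram polycubes, whose sections in one direction are rectangles \cite{CCDJ,ABD}. As noted in \cite{ABD}, the planar methods have been carried over only to restricted classes. We know of no asymptotic formula for the three-dimensional counterpart of the whole class of convex polyominoes.

\subsection{Monotone paths in space}
We identify $x\in\Z^3$ with the \emph{cell} $x+[-1,0]^3$. A \emph{polycube} is a finite face-connected set of cells, up to translation. A \emph{line} of cells is obtained by fixing two coordinates, and a \emph{layer} by fixing one. A \emph{section} of a polycube is a nonempty intersection with a layer. A path with steps $\pm e_1,\pm e_2,\pm e_3$ is \emph{monotone} if it never uses two opposite steps.

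A polycube is \emph{convex} if any two of its cells are joined inside it by a monotone path. It is \emph{$k$-convex} if these paths can be chosen with at most $k$ turns.

A polycube is convex if and only if all its sections are convex polyominoes. Indeed, a monotone path between two cells of a layer stays in that layer. Conversely, if the sections are convex, a shortest path cannot leave a layer and come back to it, so it is monotone. Convexity is thus the lattice form of the orthogonal connectedness studied in \cite{FW}.

Let $\cP(a)$ be the set of convex polycubes whose minimal bounding box is $[0,a_1]\times[0,a_2]\times[0,a_3]$, and let $f(a)=|\cP(a)|$. The \emph{size} $n=a_1+a_2+a_3$ takes the place of the semi-perimeter. We put
\[
A_1=a_2a_3,\quad A_2=a_1a_3,\quad A_3=a_1a_2,\qquad A=A_1+A_2+A_3,\qquad p_i=A_i/A.
\]
We fix $0<\kappa\le1/3$ and call the box \emph{balanced} if every $a_i$ is at least $\kappa n$. Unless stated otherwise, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $\kappa$. They may change from line to line.

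\subsection{Convex polycubes}
Define
\[
\mathcal L(\theta)=-\int_0^\theta\log|2\sin t|\,dt,\qquad
\sigma(p)=\frac1\pi\sum_{i=1}^3\mathcal L(\pi p_i),\qquad
\sigma_0=\sigma(\tfrac13,\tfrac13,\tfrac13)=0.32306\ldots
\]

\begin{theorem}\label{thm:count}
The number $f_n$ of convex polycubes of size $n$ satisfies
\[
f_n=\exp\Big(\frac2\pi\,\mathcal L\Big(\frac\pi3\Big)\,n^2+O(n)\Big)=\exp\Big(\frac{2\sigma_0}{3}\,n^2+O(n)\Big).
\]
More generally, uniformly over balanced boxes,
\[
f(a)=\exp\big(2A\,\sigma(p)+O(n)\big).
\]
\end{theorem}

For $P\in\cP(a)$, let $\widetilde P\subset[0,1]^3$ be the image of $P$ under the rescaling $y_i=x_i/a_i$. Let $T$ be the regular tetrahedron with vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$, and let $T'$ be the one spanned by the other four corners of the cube.

\begin{theorem}\label{thm:shape}
Let $P$ be uniform in $\cP(a)$, with $a$ balanced. For every $\eta>0$ there is $c_\eta>0$ such that, for $n$ large, with probability at least $1-e^{-c_\eta n^2}$ the set $\widetilde P$ is within $\eta$ of $T$ or of $T'$. This holds both for the Hausdorff distance and for the volume of the symmetric difference. The two alternatives are equally likely.
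\end{theorem}

\begin{theorem}\label{thm:turns}
Let $P$ be uniform in $\cP(a)$, with $a$ balanced. For every $k\ge2$,
\[
\exp\Big(-\frac{Cn^2}k-Cn\Big)\le\Pr[P\text{ is $k$-convex}]\le\exp\Big(-\frac{cn^2}k+Cn\Big).
\]
In particular, with probability tending to one, the least $k$ for which $P$ is $k$-convex lies between $cn$ and $n$.
\end{theorem}

Theorems~\ref{thm:shape} and~\ref{thm:turns} also hold when $P$ is uniform among all convex polycubes of size $n$. In that case the sides of the box are $n/3+O(\sqrt n)$ with probability tending to one.

So the picture differs from the planar one in two ways. A large convex polycube breaks the symmetry of its box and chooses between exactly two shapes. And the $k$-convex polycubes form, for each fixed $k$, a vanishing fraction of the class, with a loss of entropy of exact order $1/k$.

We do not obtain an exact formula for $f_n$, and its growth rules out a holonomic generating function. The constant $\sigma(p)$ comes from the dimer model \cite{CKP,KOS,Ken}. The variational principle of \cite{CKP} is stated for a given domain with given boundary values, and has an error $o(n^2)$. Here the surface is closed and is made of eight interacting tilings of unknown domains. Moreover, the linear number of turns requires the error $O(n)$. We therefore prove the estimates on tilings that we need.

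Section~\ref{sec:class} sorts the faces of a convex polycube and outlines the method. Section~\ref{sec:dec} gives the decompositions and the inequalities that they imply. The three theorems are derived in Section~\ref{sec:res}.

\section{Classification and general strategy}\label{sec:class}

Let $P\in\cP(a)$. Two facts follow at once from the definition. The intersection of $P$ with a product of three intervals is convex or empty. The projection $\Pi_i$ of $P$ along axis $i$ is a convex polyomino.

\subsection{The cells outside the polycube}
For $\eps\in\{\pm1\}^3$, let $D_\eps$ be the set of cells $u\in\Z^3$ such that no cell $v\in P$ satisfies $\eps_iv_i\ge\eps_iu_i$ for $i=1,2,3$. This set is stable under the three steps $\eps_ie_i$. The \emph{label} of a cell $u$ is the set of those $\eps$ for which $u\in D_\eps$.

\begin{property}\label{pr:label}
A cell belongs to $P$ if and only if its label is empty.
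\end{property}
\begin{proof}
Cells of $P$ have empty label. Conversely, suppose that the eight closed octants at $u$ meet $P$. Take two cells of $P$ in octants that differ only in the first sign. A monotone path between them contains a cell with first coordinate $u_1$, and this cell satisfies the two other inequalities. So the four closed quadrants at $u$ in this layer meet $P$. Repeating the argument with the other two coordinates gives $u\in P$.
\end{proof}

A cell $u\notin P$ is \emph{flanked} if the three lines through $u$ all meet $P$.

\begin{property}\label{pr:type}
The label of a flanked cell has exactly one element, called its \emph{type}. Adjacent flanked cells have the same type.
\end{property}
\begin{proof}
The line through $u$ in direction $i$ meets $P$ on one side of $u$ only. If $u\in D_\eps$, this is the side of $-\eps_ie_i$, which determines $\eps_i$. Two flanked cells adjacent in direction $i$ have the same $\eps_i$. One of them is reached from the other by the step $\eps_ie_i$, and so inherits its type.
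\end{proof}

\subsection{Rim faces and regular faces}
A \emph{face} of $P$ is a unit square separating an \emph{inner} cell, in $P$, from an \emph{outer} cell, not in $P$. It has \emph{kind} $i$ if it is normal to axis $i$. There are $2|\Pi_i|\le2A_i$ faces of kind $i$. An \emph{edge} of $P$ is a side of a face. Among the four cells around an edge, $P$ cannot contain just two opposite ones. Hence every edge belongs to exactly two faces.

An edge of $P$ is a \emph{rim edge} if one of the four lines of cells that run along it misses $P$. A face is a \emph{rim face} if one of its sides is a rim edge, and is \emph{regular} otherwise. The outer cell of a regular face is flanked: one of its lines contains the inner cell, and the other two run along sides of the face. We give the face the type of its outer cell. A regular face of type $\eps$ lies on the boundary of $D_\eps$.

\begin{lemma}\label{lem:same}
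Two regular faces with a common side have the same type.
\end{lemma}
\begin{proof}
If the outer cells are equal or adjacent, apply Property~\ref{pr:type}. Otherwise only one cell $v$ around the common side belongs to $P$. By symmetry we may assume that the outer cells are $u=v+e_1$ and $u'=v+e_2$. Let $\eps$ and $\eps'$ be their types, so that $\eps_1=\eps'_2=1$.

No cell $u+te_2$ with $t\ge0$ is in $P$, since a monotone path to it from $v$ would start with a step to $u$ or to $u'$. Hence $\eps_2=1$, and likewise $\eps'_1=1$. The cell $v+e_1+e_2$ therefore lies in both $D_\eps$ and $D_{\eps'}$. Its line in direction $3$ meets $P$, because the common side is not a rim edge. This forces $\eps_3=\eps'_3$.
\end{proof}

\begin{lemma}\label{lem:rim}
Let $z_1,\dots,z_m$ be the successive lattice points on the boundary of $\Pi_3$. The rim edges parallel to axis $3$ form $m$ segments $J_1,\dots,J_m$, with $J_t$ above $z_t$. The height ranges of $J_{t-1}$ and $J_t$ overlap. The same holds for the other two axes.
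\end{lemma}
\begin{proof}
A vertical unit edge is a rim edge exactly when it lies above some $z_t$ and one of the four cells around it is in $P$. The part of $P$ in the four vertical lines around $z_t$ is nonempty and connected, so its heights form an interval. Two consecutive points share a vertical line that meets $P$.
\end{proof}

Let $\rho(P)$ be the number of rim faces and $M_i(P)$ the number of regular faces of kind $i$. The \emph{defect} of $P$ is
\begin{equation}\label{eq:defect}
\delta(P)=\sum_i(2A_i-M_i)=\rho(P)+2\sum_i(A_i-|\Pi_i|).
\end{equation}

\subsection{The strategy}
Projection along the vector $\eps$ maps the boundary of $D_\eps$ bijectively onto a plane. Its unit squares become the lozenges of a tiling of the triangular lattice. Once the rim is fixed, the regular faces therefore form tilings of fixed regions. There are at most $2A_i$ lozenges of kind $i$, and the rim will turn out to contribute only a factor $e^{O(n)}$. This leads to the upper bound in Theorem~\ref{thm:count}.

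To attain this bound, a polycube must have almost full projections, and the three kinds of lozenges must occur everywhere in the proportions $p_1,p_2,p_3$. The inscribed tetrahedra meet both conditions, which gives the lower bound. No other shape does, which gives Theorem~\ref{thm:shape}. Long straight paths near the top of the box disturb the proportions, which gives the upper bound in Theorem~\ref{thm:turns}.

\subsection{Generating functions of tilings}
Give weight $w_i>0$ to lozenges of kind $i$. For a finite union $R$ of unit triangles, let $Z_R(w)$ be the sum of the weights of its lozenge tilings. Set
\begin{equation}\label{eq:F}
F(w)=\frac1{4\pi^2}\iint_{[0,2\pi]^2}\log|w_1+w_2e^{i\theta}+w_3e^{i\phi}|\,d\theta\,d\phi
=\frac1\pi\int_0^\pi\log\max(w_3,|w_1+w_2e^{i\theta}|)\,d\theta,
\end{equation}
where the second form is Jensen's formula. The function $F$ is symmetric, and $F(tw)=F(w)+\log t$.

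Let $\one=(1,1,1)$. A \emph{diagonal} is a class in $\Z^3/\Z\one$. We identify diagonals with points of $\Z^2$ through $(x_1-x_3,x_2-x_3)$. Consider an order ideal of $\Z^3$ that has a last cell $\gamma(v)$ on every diagonal $v$. Its \emph{height function} $h(v)$ is the third coordinate of $\gamma(v)$. Height functions are stable under $\min$, under $\max$ and under adding an integer. Up to an additive constant they encode the tilings of the plane.

We use two standard facts on the dimer model; see \cite[Section~2.2 and Theorem~3.6]{KOS} and \cite{Ken}. Let $p_1,p_2,p_3>0$ have sum $1$.
\begin{enumerate}
\item[(D1)] If $w$ is proportional to $(\sin\pi p_1,\sin\pi p_2,\sin\pi p_3)$, then $F$ is smooth near $w$, and
\[
w_i\,\partial_iF(w)=p_i,\qquad F(w)=\sigma(p)+\sum_ip_i\log w_i .
\]
\item[(D2)] Up to an additive constant, the number of height functions with
\[
h(s+N,t)=h(s,t)-\lfloor Np_1\rfloor,\qquad h(s,t+N)=h(s,t)-\lfloor Np_2\rfloor
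\]
is $\exp(\sigma(p)N^2+o(N^2))$ as $N\to\infty$.
\end{enumerate}

The next bound has no boundary term, so it applies to arbitrarily irregular regions. Its proof uses a transfer matrix in the manner of Lieb \cite{Lieb}.

\begin{lemma}\label{lem:tilings}
If $F(w)=0$, then $Z_R(w)\le1$ for every $R$.
\end{lemma}
\begin{proof}
Draw the lattice so that the lozenges of kind $3$ straddle the horizontal lattice lines. A \emph{bar} is a run of consecutive triangles in a horizontal strip. To a bar $I$ we attach a matrix $G_I$. Its rows are indexed by the sets $X$ of triangles of $I$ having a side on the lower line. Its columns are indexed by the sets $X'$ of triangles having a side on the upper line. The entry is $w_3^{(|X|+|X'|)/2}$ times the weight of the unique tiling of $I\setminus(X\cup X')$, or $0$ if there is no such tiling.

Record on each horizontal line the unit edges straddled by a lozenge. Then $Z_R$ is a product of one matrix per strip. Each factor is a submatrix of the tensor product of the $G_I$ over the maximal bars of $R$ in that strip. It is thus enough to prove that $\|G_I\|\le1$ for every bar, in the Euclidean operator norm.

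First let $I$ have $2\ell+1$ triangles. Let $K$ be the $\ell\times(\ell+1)$ matrix with $K_{jj}=w_1$, $K_{j,j+1}=w_2$ and all other entries zero. In a minor of $K$ only the diagonal term can be nonzero, and it is the weight of a tiling. Up to relabelling and transposition,
\[
G_I=\bigoplus_{j=0}^\ell w_3^{\ell+1/2-j}\,{\textstyle\bigwedge^j}K .
\]
The matrix $KK^{\mathsf T}$ is tridiagonal with constant diagonals, so the singular values of $K$ are $s_j=|w_1+w_2e^{i\pi j/(\ell+1)}|$ for $1\le j\le\ell$. By \eqref{eq:F},
\[
\log\|G_I\|=\tfrac12\log w_3+\sum_{j=1}^\ell\log\max(w_3,s_j)=\ell F(w)+o(\ell)=o(\ell).
\]

Now let $I$ be arbitrary. If a bar is cut into two bars $I'$ and $I''$, its matrix dominates $G_{I'}\otimes G_{I''}$ entrywise. Its norm is therefore at least $\|G_{I'}\|\,\|G_{I''}\|$. A half-turn of a bar transposes its matrix. For every $j$ we can form a bar of odd length from $j$ translates or half-turns of $I$ and at most one more triangle. Hence $j\log\|G_I\|\le o(j)$, and $\|G_I\|\le1$.
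\end{proof}

\section{Decompositions}\label{sec:dec}

\subsection{The skeleton and the pieces}
To study the shape of $P$ as well as the number $f(a)$, we allow different weights in a part of space. A \emph{window} $B$ is a union of disjoint boxes of cells whose side lengths add up to at most $2n$ in total. Given a window $B$ and a set $E$ of types, a regular face is \emph{marked} if its inner cell is in $B$ and its type is in $E$. Let $N_i(P)$ be the number of marked faces of kind $i$.

\begin{proposition}\label{prop:master}
For every $0<\theta<1$ there is a constant $C_\theta$ such that, for all $a$, $B$, $E$ and all weights $w,w'$ with $F(w)=F(w')=0$,
\[
\sum_{P\in\cP(a)}\theta^{\rho(P)}\prod_{i=1}^3w_i^{M_i-N_i}(w'_i)^{N_i}\le e^{C_\theta n}.
\]
\end{proposition}
\begin{proof}
The \emph{skeleton} of $P$ consists of the following data:
\begin{itemize}
\item the three projections, and the segments $J_t$ of Lemma~\ref{lem:rim} in the three directions;
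\item the labels of the cells at distance at most $1$ from one of these segments, in the sup norm;
\item the labels of the cells that touch the boundary of one of the boxes of $B$.
\end{itemize}

\emph{Counting skeletons.} Consider one direction. The boundary of the projection has length $m\le2n$, and can be chosen in $e^{O(n)}$ ways. Let $\ell_t\ge1$ be the length of $J_t$. Given these lengths, $J_1$ has at most $n$ positions. Given $J_{t-1}$, the segment $J_t$ has at most $\ell_{t-1}+\ell_t\le2\ell_{t-1}\ell_t$ positions. The cells near $J_t$ form $16$ runs of $\ell_t+4$ cells. Each $D_\eps$ meets each run in an initial or a final segment, according to $\eps$. So these cells have at most $(\ell_t+5)^{128}$ labellings.

The cells touching the boundary of a box are covered by twelve rectangles of cells. Each $D_\eps$ meets each rectangle in a Ferrers diagram. By the definition of a window, the third item thus has $e^{O(n)}$ possible values.

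Finally, $\rho(P)$ is determined by the skeleton and is at least a quarter of the number of rim edges. Therefore
\begin{equation}\label{eq:skel}
\sum_{\text{skeletons}}\theta^{\rho}\le e^{O(n)}\Big(1+\sum_{\ell\ge1}2\ell^2(\ell+5)^{128}\theta^{\ell/4}\Big)^{6n}\le e^{C_\theta n}.
\end{equation}

\emph{Polycubes with a given skeleton.} Group the regular faces into at most $16$ \emph{pieces}, according to their type and to whether they are marked. The \emph{boundary} of a piece is the set of edges that belong to exactly one of its faces.

We claim that the skeleton determines the boundary of every piece. Let $e$ be an edge in such a boundary. Either $e$ is a side of a rim face, or its two faces are regular. In the second case they have the same type by Lemma~\ref{lem:same}. Exactly one of their inner cells is then in $B$, so $e$ lies on the boundary of a box of $B$. In both cases the skeleton contains the labels of the four cells around $e$. For any edge whose four cells are labelled, these labels and the list of rim edges give the faces at that edge and the pieces to which they belong. This proves the claim.

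A piece of type $\eps$ lies on the boundary of $D_\eps$. It projects injectively along $\eps$ onto a tiling of a finite region $R$. The boundary of $R$ is the projection of the boundary of the piece, so $R$ is determined by the skeleton. The skeleton and the tiling in turn determine the piece. Indeed, each connected component of the piece has a boundary edge, whose position in space is known, and from there its faces are lifted one at a time. The pieces and the rim faces determine $P$.

Thus the sum of $\prod_iw_i^{M_i-N_i}(w'_i)^{N_i}$ over the polycubes with a given skeleton is at most a product of factors $Z_R(w)$ and $Z_R(w')$. By Lemma~\ref{lem:tilings} this product is at most $1$, and \eqref{eq:skel} completes the proof.
\end{proof}

\subsection{Four piles}
For the lower bound we remove plane partitions from four alternate corners of the box. In the rescaled coordinates, let
\[
Q=\{y\in[0,1]^3:\ y_i+y_j<1\text{ for all }i\ne j\}.
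\]
A \emph{pile} is an order ideal of cells of the box, all of them contained in $Q$ after rescaling. Let $g(a)$ be the number of piles.

\begin{lemma}\label{lem:four}
For every box, $f(a)\ge g(a)^4$.
\end{lemma}
\begin{proof}
The half-turns about the three axes through the centre of the cube carry $Q$ to three other sets. The four sets are pairwise disjoint. Remove from the box a copy of an arbitrary pile in each of them, and call the rest $P$. The set $P$ determines the four piles. It remains to show that $P\in\cP(a)$.

Let $\Sigma$ be the union of the six triangles spanned by the centre of the cube and an edge of $T$. It has the following three properties.
\begin{itemize}
\item It avoids $Q$, because on each triangle some inequality $y_i+y_j\ge1$ holds. It is invariant under the half-turns, so it avoids the three images of $Q$ as well.
\item It meets every axis-parallel line through the cube. Indeed, along each axis, four edges of $T$ project onto the four sides of the square.
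\item Its section by any plane $y_i=t$, $0<t<1$, is connected. Say $t\ge1/2$. The triangle over the edge of $T$ in the face $y_i=1$ cuts the plane in a segment. Every other triangle that meets the plane contains an endpoint of this segment.
\end{itemize}
By the first property, $P$ contains every cell of the box that meets $\Sigma$. By the second, $P$ meets every line of the box. It does so in an interval, since each pile removes an initial or a final segment of the line.

In a layer, the cells that meet the section of $\Sigma$ by the mid-plane form a connected subset of $P$, and this subset meets every row. So every section of $P$ is a convex polyomino. Any two sections in different directions share a cell, so $P$ is connected. Hence $P\in\cP(a)$.
\end{proof}

\subsection{Counting piles}
The main step is to straighten the boundary of a random tiling without losing entropy. We do this by the uncrossing argument used for $L$-convex functions in discrete convex analysis \cite{Mur}.

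\begin{lemma}\label{lem:piles}
For balanced boxes, $\log g(a)\ge\frac12A\,\sigma(p)-O(n)$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. View each diagonal $v$ as a straight line, and let $\lambda(v)$ be the third coordinate of the point where it crosses the plane $\sum_ix_i/a_i=1$. Then $\lambda(s,t)=\text{const}-p_1s-p_2t$. Let $V$ be the set of diagonals for which all three coordinates of the crossing point are at least $4$. Let $\partial V$ be the set of $v\in V$ that have one of their six neighbours $v\pm e_i$ outside $V$.

The triangle with vertices $(a_1,0)$, $(0,a_2)$, $(-a_3,-a_3)$ has area $A/2$. The set $V$ consists of the lattice points in a copy of this triangle scaled by $1-O(1/n)$. So $|V|=A/2-O(n)$. Moreover $\partial V$ is contained in a connected set of $O(n)$ lattice points. Up to an additive constant, height functions therefore have only $e^{O(n)}$ restrictions to $\partial V$. For $\xi:\partial V\to\Z$, let $W(\xi)$ be the number of restrictions to $V$ of height functions that equal $\xi$ on $\partial V$. Note that $W(\xi+1)=W(\xi)$.

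\emph{A random boundary.} Choose uniformly one of the height functions in (D2). Its increments
\[
X_v=\big(h(v)-h(v+e_1),\,h(v)-h(v+e_2)\big)
\]
form a translation-invariant field on $(\Z/N\Z)^2$, of entropy $\sigma(p)N^2+o(N^2)$. Put $V^\circ=V\setminus\partial V$. The $N^2$ translates of $V^\circ$ cover each site $|V^\circ|$ times. By Shearer's inequality \cite{CGFS}, the entropy of $(X_v)_{v\in V^\circ}$ is at least $(\sigma(p)+o(1))|V^\circ|$.

Let $N\to\infty$ along a subsequence. We obtain a random restriction $h|_V$, defined up to a constant, with entropy at least $\sigma(p)|V^\circ|$. Its mean increments are those of $\lambda$. Its boundary value $\xi$ has entropy $O(n)$, and so
\begin{equation}\label{eq:EW}
\mathbb E\log W(\xi)\ge\tfrac12A\,\sigma(p)-O(n).
\end{equation}

\emph{Straightening.} Daykin's inequality \cite{Day} states that $|X||Y|\le|X\wedge Y||X\vee Y|$ for any two subsets of a finite distributive lattice. It gives
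\begin{equation}\label{eq:daykin}
W(\xi)W(\xi')\le W(\xi\wedge\xi')\,W(\xi\vee\xi').
\end{equation}
Consider the laws of $\xi$, up to a constant and with $W(\xi)>0$, whose mean increments are those of $\lambda$ and for which $\mathbb E\log W$ is at least its value in \eqref{eq:EW}. They form a nonempty compact set. Choose one that minimizes $\mathbb E\,q(\xi)$, where
\[
q(\xi)=\sum_{u,v\in\partial V}(\xi(u)-\xi(v))^2 .
\]

Suppose that $\xi$ and $\xi'$ are in its support and that $\xi-\xi'$ has oscillation at least $2$. After adding a constant, $\xi-\xi'$ takes both signs. Move the same small mass from each of $\xi,\xi'$ to $\xi\wedge\xi'$ and $\xi\vee\xi'$. The mean increments do not change, and $\mathbb E\log W$ does not decrease, by \eqref{eq:daykin}. But
\[
q(\xi)+q(\xi')-q(\xi\wedge\xi')-q(\xi\vee\xi')=\tfrac12\big(q(\xi-\xi')-q(|\xi-\xi'|)\big)>0,
\]
which contradicts minimality. So all differences within the support have oscillation at most $1$. Averaging over $\xi'$ shows that $\xi-\lambda$ has oscillation at most $1$ for every $\xi$ in the support. One of these $\xi$ satisfies $\log W(\xi)\ge\frac12A\sigma(p)-O(n)$. We normalize it so that $\lambda-3\le\xi\le\lambda-1$ on $\partial V$.

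\emph{From height functions to piles.} Take a height function with boundary value $\xi$. For $v\in\partial V$, the last cell $\gamma(v)$ has all its coordinates at least $1$, and $\sum_i\gamma_i(v)/a_i<1$. In any order ideal,
\[
\gamma(v-e_i)-\gamma(v)\in\{-e_i,\ \one-e_i\}.
\]
Start at any $v\in V$ and take steps $-e_i$ until $\partial V$ is reached. Along the way $\gamma_i$ weakly decreases, and the other two coordinates $\gamma_j,\gamma_l$ weakly increase. Hence $\gamma_i(v)\ge1$ and $\gamma_j(v)/a_j+\gamma_l(v)/a_l<1$.

The cells $\gamma(v)$, $v\in V$, therefore generate a pile. They are the last cells of this pile on their diagonals, so the pile determines $h|_V$. Thus $g(a)\ge W(\xi)$.
\end{proof}

\subsection{Thickening}
The following construction produces $k$-convex polycubes.

\begin{lemma}\label{lem:thick}
Let $1\le r<\min_ia_i$. The map $P'\mapsto P=P'+\{0,\dots,r\}^3$ is an injection from $\cP(a-r\one)$ to $\cP(a)$. Every polycube in its image is $k$-convex for $k\ge3n/r+5$.
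\end{lemma}
\begin{proof}
Write $K(x)=x+\{0,\dots,r\}^3$. If $x\notin P'$, then $x$ lies in a set $D_\eps$ of $P'$, and the corner of $K(x)$ in direction $\eps$ is not in $P$. So $P'=\{x:K(x)\subset P\}$, and the map is injective.

Let $u\in K(u')$ and $v\in K(v')$, with $u',v'\in P'$. On a monotone path from $u'$ to $v'$ in $P'$, keep every $r$-th cell and the last one. This gives cells $x^0=u',\dots,x^m=v'$ with $m\le n/r+1$. After reflections we may assume that their coordinates are nondecreasing. Put $q^j_i=\max(u_i,x^j_i)$. Then $q^0=u$, and $q^j\in K(x^{j-1})\cap K(x^j)$ for $j\ge1$.

Each coordinate is monotone along $q^0,\dots,q^m,v$. Indeed, either $q^m_i=u_i$, or $q^m_i=x^m_i\le v_i$. Two consecutive terms of this sequence lie in a common cube contained in $P$, and can be joined inside it by three straight segments. The resulting path is monotone and has at most $3(m+1)-1\le3n/r+5$ turns.
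\end{proof}

\section{Resolution}\label{sec:res}

\subsection{The number of convex polycubes}
Let $a$ be balanced. Choose $w$ as in (D1), scaled so that $F(w)=0$. Then $\prod_iw_i^{2A_i}=e^{-2A\sigma(p)}$. The $w_i$ are the sides of a nondegenerate triangle, so \eqref{eq:F} gives $\log w_i<F(w)=0$. Since $p$ stays in a compact subset of the open simplex, there is $\theta=\theta(\kappa)<1$ with $w_i\le\theta^2$ for all $i$. By \eqref{eq:defect}, and since $\rho\le\delta$,
\[
\theta^{\rho}\prod_iw_i^{M_i}\ge e^{-2A\sigma(p)}\,\theta^{\rho-2\delta}\ge e^{-2A\sigma(p)}\,\theta^{-\delta}.
\]
Proposition~\ref{prop:master} now yields, whenever $F(w')=0$,
\begin{equation}\label{eq:main}
\sum_{P\in\cP(a)}\theta^{-\delta(P)}\prod_i(w'_i/w_i)^{N_i(P)}\le e^{2A\sigma(p)+O(n)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For balanced boxes, the upper bound is \eqref{eq:main} with $w'=w$. The lower bound follows from Lemmas~\ref{lem:four} and~\ref{lem:piles}.

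For an arbitrary box, apply Proposition~\ref{prop:master} with $w_i=w'_i=\theta=e^{-\sigma_0}$. Since $\rho+\sum_iM_i\le2A$, we get
\begin{equation}\label{eq:allboxes}
\log f(a)\le2A\sigma_0+O(n)=\frac{2\sigma_0}3n^2-\frac{\sigma_0}3\sum_{i<j}(a_i-a_j)^2+O(n),
\end{equation}
with an absolute implied constant. There are fewer than $n^2$ boxes of size $n$. A box whose sides differ by at most $1$ has $2A\sigma(p)=\frac23\sigma_0n^2+O(n)$. The estimate for $f_n$ follows.
\end{proof}

Let $P$ be uniform among all convex polycubes of size $n$. By \eqref{eq:allboxes}, its sides are $n/3+O(\sqrt n)$ with probability tending to one, and they all exceed $n/4$ with probability $1-e^{-cn^2}$ for $n$ large. A box whose sides differ by at most $1$ has probability $e^{-O(n)}$. Conditioning on the box, we see that Theorems~\ref{thm:shape} and~\ref{thm:turns} for this model follow from the case of a fixed balanced box.

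From now on, $a$ is balanced and $P$ is uniform in $\cP(a)$.

\begin{lemma}\label{lem:conc}
Fix a window $B$, whose boxes have total surface area $S$, and a set $E$ of types. For all $u>0$ and $i\ne j$,
\[
\Pr[\delta\ge u]\le e^{Cn-cu},\qquad
\Pr\Big[\frac{N_i}{p_i}-\frac{N_j}{p_j}\ge u\Big]\le e^{Cn-cu^2/S}.
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:count}, the right-hand side of \eqref{eq:main} is $f(a)e^{O(n)}$. The first bound is then Markov's inequality, with $w'=w$.

For the second, let $s=t(e_i/p_i-e_j/p_j)$ with $t>0$ small. Put
\[
\varphi=F(w_1e^{s_1},w_2e^{s_2},w_3e^{s_3}),\qquad w'_l=w_le^{s_l-\varphi},
\]
so that $F(w')=0$. Since $\sum_lp_ls_l=0$, (D1) gives $\varphi=O(t^2)$. Each line carries at most two faces normal to it, so $N_1+N_2+N_3\le S$. Hence \eqref{eq:main} gives
\[
\mathbb E\exp\big(t(N_i/p_i-N_j/p_j)\big)\le e^{Cn+Ct^2S}.
\]
We may assume that $u\le S/p_i$, since otherwise the event is empty. Take for $t$ a small constant multiple of $u/S$ and apply Markov's inequality.
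\end{proof}

\subsection{The limit shape}
To each half-open dyadic subcube of $[0,1]^3$ we attach a window, made of the cells whose rescaled centre lies in that subcube.

\begin{lemma}\label{lem:rigid}
Consider a sequence of convex polycubes with balanced boxes and sizes $n\to\infty$. Suppose that $\delta=o(n^2)$. Suppose also that $N_i/p_i-N_j/p_j=o(n^2)$ for all $i,j$, for every dyadic window and for every $E=\{\eps\}$. Then a subsequence of the $\widetilde P$ converges to $T$ or to $T'$, both in measure and in Hausdorff distance.
\end{lemma}
\begin{proof}
We work in the rescaled coordinates. Let $\mu_{\eps,i}$ be the area measure on the regular faces of type $\eps$ and kind $i$. Each of these faces has mass $1/A_i$. Pass to a subsequence along which all the $\mu_{\eps,i}$ converge weakly. By the second hypothesis, the limit $\mu_\eps$ does not depend on $i$. Put $\mu=\sum_\eps\mu_\eps$.

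Since $\delta=o(n^2)$, the projection of $\mu$ along each axis is twice Lebesgue measure on the square. In particular $\mu$ has total mass $2$. It gives no mass to the boundary of the cube, because each face of the cube has a null projection along some axis.

The part of $D_\eps$ in the cube is bounded by the graph of a monotone function. By Helly's theorem, we may assume that it converges in measure to a set $\Delta_\eps$. Then $\widetilde P$ converges in measure to the complement of $\bigcup_\eps\Delta_\eps$, by Property~\ref{pr:label}.

If a cell is missing from the convex polyomino $\Pi_i$, then so is a whole quadrant at that cell. As $\Pi_i$ misses only $o(n^2)$ cells, it eventually covers any given compact subset of the open square. Near a compact subset of the open cube, all faces are therefore eventually regular, and all cells outside $P$ are flanked. By Property~\ref{pr:type}, the sets $D_\eps$ are disjoint there, and the boundary of $D_\eps$ consists there of exactly the faces of type $\eps$. In the limit the sets $\Delta_\eps$ are disjoint up to null sets, and their indicator functions $\chi_\eps$ satisfy
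\[
\eps_1\partial_1\chi_\eps=\eps_2\partial_2\chi_\eps=\eps_3\partial_3\chi_\eps=\mu_\eps
\]
as distributions in the open cube. Thus $\chi_\eps$ is a nondecreasing function of $\eps\cdot y$. In other words, $\Delta_\eps$ is the set of points at $\ell^1$-distance less than some $d_\eps\in[0,3]$ from the corner of the cube in direction $\eps$.

By disjointness, $\mu$ vanishes on the interior of $\Delta_\eps$. If $d_\eps>1$, then $\Delta_\eps$ contains a set of full vertical lines of positive area. This contradicts the form of the projection of $\mu$. So $d_\eps\le1$, and $\mu_\eps$ has mass $d_\eps^2/2$. It follows that
\[
\sum_\eps d_\eps^2=4 .
\]
At the two ends of an edge of the cube, disjointness gives $d_\eps+d_{\eps'}\le1$. Hence $d_\eps^2+d_{\eps'}^2\le1$, with equality only if $\{d_\eps,d_{\eps'}\}=\{0,1\}$. Summing over four parallel edges shows that equality holds on every edge. So $d_\eps=1$ at four alternate corners and $d_\eps=0$ at the others. This proves convergence in measure to $T$ or $T'$, say to $T$.

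It follows that the points of $T$ are uniformly close to $\widetilde P$. Conversely, suppose that $\widetilde P$ contains a point $y$ with $y_1+y_2+y_3\le1-\eta$. Then the cube $y+(0,\eta/3)^3$ lies in $\Delta_{-\one}$ but avoids $D_{-\one}$. For fixed $\eta>0$ and large $n$, this contradicts convergence in measure. The other three faces of $T$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Lemma~\ref{lem:rigid}, for each $\eta>0$ there is an integer $m$ with the following property. Suppose that $n\ge m$, that $\delta\le n^2/m$, and that $|N_i/p_i-N_j/p_j|\le n^2/m$ for all $i,j,\eps$ and all dyadic windows of side at least $2^{-m}$. Then $\widetilde P$ is within $\eta$ of $T$ or of $T'$.

These conditions are finite in number. By Lemma~\ref{lem:conc}, each fails with probability at most $\exp(Cn-cn^2/m^2)$. Finally, a reflection of the box preserves the law of $P$ and exchanges $T$ and $T'$.
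\end{proof}

\subsection{The number of turns}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:turns}]
If $k$ or $n$ is bounded, it is enough to note that the full box is $2$-convex and that $f(a)=e^{O(n^2)}$. Otherwise put $r=\lceil3n/(k-5)\rceil$. We may assume that $r\le\kappa n/2$. By Lemma~\ref{lem:thick}, at least $f(a-r\one)$ elements of $\cP(a)$ are $k$-convex. The function $a\mapsto2A\sigma(p)$ is smooth and homogeneous of degree $2$. So Theorem~\ref{thm:count}, applied with $\kappa/2$, gives
\[
\log f(a)-\log f(a-r\one)=O(nr)=O(n^2/k+n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:turns}]
Put
\[
L=\Big\lfloor\frac{\kappa n}{4k+4}\Big\rfloor,\qquad r=\Big\lfloor\frac{\kappa^2L}{64}\Big\rfloor .
\]
If $r=0$, then $k\ge cn$ and the bound is trivial. Otherwise $r\ge cn/k$, and it suffices to bound the probability by $e^{Cn-cnr}$. By Lemma~\ref{lem:conc}, we may restrict attention to $k$-convex polycubes with $\delta<\kappa nr/16$. For each of these we construct a window in which the proportions of faces are wrong.

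\emph{The window.} One of the top $r$ layers has a section of width at least $a_1/2$ in direction $1$. Otherwise $\Pi_2$ would miss $ra_1/2$ cells, and $\delta$ would be at least $\kappa nr$. Join a leftmost cell of this section to a rightmost one by a monotone path with at most $k$ turns. For each value of $x_1$, keep the first cell of the path with that coordinate. The cells kept form at most $k+1$ straight runs in direction $1$. Cut them into runs of exactly $L$ cells, and discard the remainders. We obtain $m$ runs with disjoint ranges of $x_1$, where
\[
\kappa n/4\le a_1/2-(k+1)L\le mL\le n .
\]
To a run with second coordinate $b$, attach the box of cells that lie in the top $2r$ layers, have $x_1$ in the range of the run, and satisfy $|x_2-b|\le r$. These $m$ boxes form a window $B$, of total surface area $S\le12mLr$. Since the path is monotone, only $e^{O(n)}$ windows can arise in this way. Let $E$ be the set of all types.

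\emph{Faces of kinds $2$ and $3$.} Fix one of the $mL$ values of $x_1$ in the runs. Let $Y$ be the corresponding section of $P$, and $Y'$ its part in the top $2r$ layers. Then $Y'$ is a convex polyomino containing a cell of a run. There are three cases.
\begin{itemize}
\item $Y'$ is not contained in $B$. Then at least $r$ of its vertical columns are in $B$, and each ends in a top face of $P$.
\item $Y'$ is contained in $B$, but $Y\ne Y'$. Then $Y'$ has at least $r$ rows, and each ends in faces of kind $2$.
\item $Y$ is contained in $B$. Then $\Pi_3$ misses at least $a_2-2r-1\ge\kappa n/2$ cells with this value of $x_1$.
\end{itemize}
By the bound on $\delta$, the third case occurs at most $r/16\le mL/2$ times. So at least $mLr/2$ faces of kind $2$ or $3$ have their inner cell in $B$. At most $\delta\le mLr/4$ of them are rim faces. Hence $N_j\ge mLr/8$ for some $j\in\{2,3\}$.

\emph{Faces of kind $1$.} Each box is crossed by $2r(2r+1)$ lines in direction $1$, so $N_1\le12mr^2$. As $p_1\ge3\kappa^2$ and $r\le\kappa^2L/64$, we get $N_1/p_1\le mLr/16$.

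Altogether,
\[
\frac{N_j}{p_j}-\frac{N_1}{p_1}\ge\frac{mLr}{16}.
\]
For fixed $B$ and $j$, Lemma~\ref{lem:conc} bounds the probability of this event by $e^{Cn-cmLr}$, and $mL\ge\kappa n/4$. Summing over the $e^{O(n)}$ choices gives the bound $e^{Cn-cnr}$.

The last assertion of the theorem follows by taking for $k$ a small multiple of $n$, since a monotone path has fewer than $n$ steps.
\end{proof}

We have not determined the linear term of $\log f(a)$. The case of dimension $d\ge4$ is also open, and the same construction cannot meet the corresponding bound. The simplices at the $2^{d-1}$ alternate corners of the unit cube have projections of total volume $2^{d-1}/(d-1)!$ along each axis. This equals the value $2$ needed for full projections only when $d=2$ or $d=3$.

\end{document}
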